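\documentclass{article}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\D}{\mathrm{d}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\CC}{\mathrm{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\interior}{\mathbin\lrcorner}
\newcommand{\norm}[1]{\lVert #1\rVert}
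\newcommand{\inner}[1]{\langle #1\rangle}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\re}{Re}

\title{Existence and Generic Non-Existence of\\ Cayley Submanifolds with Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider an $8$-manifold $M$ carrying a $\Spin(7)$-structure, and a submanifold $W$ of $M$. Ohst proved that, generically, only finitely many Cayley submanifolds near a given compact one have their boundary on $W$ and meet $W$ orthogonally. We show that for a generic $\Spin(7)$-structure, and also for a generic $W$, there is no such Cayley submanifold anywhere in $M$, compact or not. We then determine the role of orthogonality. It can be dropped if $\dim W\le4$, whereas every $W$ of dimension at least $5$ locally bounds Cayley submanifolds. In the borderline dimension $5$ we further show that unobstructed compact Cayley submanifolds with strictly pseudoconvex boundary persist under perturbation.
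\end{abstract}

\section{Introduction}

A $\Spin(7)$-structure on an $8$-manifold $M$ is a $4$-form $\Phi$ modelled at each point on the Cayley form of $\R^8$. It determines a Riemannian metric, and the $4$-dimensional submanifolds on which $\Phi$ restricts to a volume form of this metric are the Cayley submanifolds of Harvey and Lawson \cite{HL82}. They are calibrated when $\Phi$ is closed. McLean \cite{McL98} showed that the deformations of a closed Cayley submanifold are governed by a Dirac operator.

For calibrated submanifolds with boundary, one confines the boundary to a fixed submanifold $W$, the \emph{scaffold}. This was done by Butscher \cite{But03} in the special Lagrangian case, by Kovalev and Lotay \cite{KL09} in the coassociative case, and by Gayet and Witt \cite{GW11} and Gayet \cite{Gay14} in the associative case.

The Cayley case is due to Ohst \cite{Ohs14}. Here the first-order boundary problem is not elliptic. Ohst starts from a compact Cayley submanifold $X$ that meets $W$ orthogonally and embeds its deformations into the solution space of a second-order elliptic problem of index $0$. He deduces that, after a generic small perturbation of $\Phi$ or of $W$, the Cayley submanifolds near $X$ that meet the scaffold orthogonally form a finite set, possibly empty \cite[Theorems 1.3 and 1.4]{Ohs14}. As far as we know, this has remained the best result; see also the survey \cite[Theorem 22]{Kov20}.

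In this article, we show that this finite set is empty, and that neither compactness nor closeness to a given $X$ is needed. By a Cayley submanifold \emph{with boundary on $W$} we mean a Cayley submanifold $X$ with $\emptyset\ne\partial X\subseteq W$. It need not be compact and may be arbitrarily small. After the preliminaries of Section~\ref{sec:prelim}, we prove the following two theorems in Section~\ref{sec:generic}.

\begin{theorem}\label{thm:structure}
Let $W$ be a submanifold of an $8$-manifold $M$ with $3\le\dim W\le7$.

Then for a generic $\Spin(7)$-structure on $M$, no Cayley submanifold with boundary on $W$ meets $W$ orthogonally. If $\dim W\le4$, there is no Cayley submanifold with boundary on $W$ at all.
\end{theorem}

\begin{theorem}\label{thm:scaffold}
Fix a $\Spin(7)$-structure on an $8$-manifold $M$, and let $3\le d\le7$.

Then for a generic $d$-dimensional submanifold $W$ of $M$, no Cayley submanifold with boundary on $W$ meets $W$ orthogonally. If $d\le4$, there is no Cayley submanifold with boundary on $W$ at all.
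\end{theorem}

The reason is that the boundary problem is overdetermined: a rapidly oscillating perturbation of the data cannot be matched by any solution, however small. The use of Baire category to prove local non-solvability goes back to Lewy \cite{Lew57}, and our rescaling argument is in the style of Simon \cite{Sim97}.

This leaves the question whether orthogonality can also be dropped for $\dim W\ge5$. In Section~\ref{sec:five} we show that it cannot, for any scaffold.

\begin{theorem}\label{thm:local}
Let $M$ carry a smooth $\Spin(7)$-structure, and let $W$ be any smooth submanifold with $\dim W\ge5$.

Then every non-empty open subset of $W$ contains the boundary of a smooth Cayley submanifold with non-empty boundary.
\end{theorem}

So a generic smooth scaffold bounds a Cayley submanifold if and only if its dimension is at least $5$, and it never does so orthogonally.

The critical case is $\dim W=5$. Such a scaffold carries the $1$-form $\theta=\ast_W(\Phi|_W)$, and we call $\partial X$ \emph{strictly pseudoconvex} if $\theta$ restricts to a contact form of a certain sign (Definition~\ref{def:psc}). The boundary problem then behaves like the $\bar\partial$-Neumann problem, and Theorem~\ref{thm:local} is an analogue of Lewy's one-sided extension theorem \cite{Lew56}. The same analysis applies to compact submanifolds.

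\begin{theorem}\label{thm:compact}
Let $X$ be a smooth compact, connected Cayley submanifold of $(M,\Phi)$ with boundary on a $5$-dimensional submanifold $W$. Suppose that $\partial X$ is strictly pseudoconvex and that $X$ is unobstructed in the sense of Definition~\ref{def:psc}.

Then for all $\Psi$ and $W'$ that are $\CC^\infty$-close to $\Phi$ and $W$, there is a compact Cayley submanifold of $(M,\Psi)$ close to $X$ with boundary on $W'$.
\end{theorem}

Our estimates follow the methods of Morrey and Kohn (see \cite{FK72}) and of Kohn and Nirenberg \cite{KN65}. Combining such estimates with the Nash--Moser theorem is an idea of Hamilton \cite{Ham79}, used for Calabi--Yau threefolds with boundary by Donaldson and Lehmann \cite{DL24}. Subelliptic boundary conditions for Dirac operators were studied by Epstein \cite{Eps07}.

\begin{remarks}\mbox{}
\begin{enumerate}
\item[(i)] Theorems \ref{thm:structure} and \ref{thm:scaffold} hold in the $\CC^\infty$-topology and in each $\CC^{k,\alpha}$-topology with $k\ge2$. They exclude all Cayley submanifolds of class $\CC^{1,\beta}$ for any $\beta>0$.
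\item[(ii)] Theorem \ref{thm:structure} also holds within the torsion-free $\Spin(7)$-structures, and within the $\Spin(7)$-structures that induce a given metric.
\item[(iii)] Theorem \ref{thm:local} is local. We do not claim that every $W$ of dimension at least $5$ bounds a \emph{compact} Cayley submanifold.
\end{enumerate}
\end{remarks}

In Section~\ref{sec:examples} we apply Theorem~\ref{thm:compact} to find, in every $(M,\Phi)$, open sets of scaffolds of dimensions $5$, $6$ and $7$ that bound compact Cayley balls. We also explain why the existence statement in \cite[Section 4.7]{Ohs14} cannot hold as stated.

\section{Preliminaries}\label{sec:prelim}

In this section we fix notation, following the conventions of \cite[Section 2]{Ohs14}. A $4$-form $\varphi$ on an $8$-dimensional vector space is a \emph{$\Spin(7)$-form} if there is a basis $(e_1,\dots,e_8)$, called a \emph{$\Spin(7)$-frame}, in which
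\begin{equation}\label{eq:Phi}
\begin{split}
\varphi={}&e^{1234}+e^{1256}-e^{1278}+e^{1357}+e^{1368}+e^{1458}-e^{1467}\\
&-e^{2358}+e^{2367}+e^{2457}+e^{2468}-e^{3456}+e^{3478}+e^{5678}.
\end{split}
\end{equation}
The $\Spin(7)$-frames are orthonormal for a metric $g_\varphi$. A $4$-plane is \emph{Cayley} if it is spanned by $e_1,\dots,e_4$ for some such frame. Any orthonormal $e_1,e_2,e_3$ in a Cayley plane, together with a unit normal vector $e_5$, extend to such a frame. Every $3$-plane lies in a unique Cayley plane, which depends smoothly on the $3$-plane and on $\varphi$. Every $5$-plane contains a unique Cayley plane.

Let $V=\spn(e_1,\dots,e_4)$ and $N=V^\perp$. For $v\in V$ define an endomorphism $J_v$ of $N$ by $v\times s=e_1\times J_vs$, where $\times$ is the $2$-fold cross product, and put $J_i=J_{e_i}$. The multiplication table in \cite[Section 2]{Ohs14} shows that $J_1$ is the identity, and that $J_2,J_3,J_4$ are anticommuting orthogonal complex structures with
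\[
J_2J_3=J_4,\qquad J_2e_5=-e_6 .
\]
The Cayley planes form a submanifold of codimension $4$ in the Grassmannian. Its tangent space at $V$ is the kernel of
\begin{equation}
c\colon\Hom(V,N)\to N,\qquad c(\sigma)=\sum_{i=1}^4J_i\,\sigma(e_i)
\end{equation}
\cite[Section 6]{McL98}, \cite[Theorem 3.1]{Ohs14}. For $N$-valued functions $v$ on $V$ we have
\begin{equation}\label{eq:laplace}
(\partial_1-J_2\partial_2-J_3\partial_3-J_4\partial_4)\,c(\nabla v)=\Delta v .
\end{equation}
For an endomorphism $B$ of $V\oplus N$ we write $c(B)=c(\pi_NB|_V)$ and $B\cdot\varphi=\frac{\D}{\D\varepsilon}(1+\varepsilon B)^*\varphi\big|_{\varepsilon=0}$. Orthogonal projections are denoted by $\pi$.

Let $X$ have boundary on $W$, and let $u$ be the inward unit normal of $\partial X$ in $X$. Then $X$ \emph{meets $W$ orthogonally} if $u\perp TW$ along $\partial X$, and $X$ is \emph{tangent} to $W$ at $p\in\partial X$ if $T_pX\subseteq T_pW$.

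Spaces of $\Spin(7)$-structures and of embeddings carry their Whitney topologies, in which they are Baire spaces. A statement holds \emph{generically} if it fails only on a meagre set. All our perturbations have compact support, so the proofs apply equally to the topologies of convergence on compact sets.

\section{Generic Non-Existence}\label{sec:generic}

In this section we prove Theorems \ref{thm:structure} and \ref{thm:scaffold}. We first find, in Section~\ref{sub:linear}, oscillating data for which the linearised problem on a half-space has no solution. Section~\ref{sub:blowup} provides the passage from the nonlinear problem to the linear one, and Section~\ref{sub:baire} contains the category argument.

\subsection{The Linearised Boundary Problem}\label{sub:linear}

Fix a linear subspace $W_0\subseteq\R^8$ of dimension $d$, where $3\le d\le7$.

\begin{definition}
Let $\varphi$ be a $\Spin(7)$-form on $\R^8$, and let $V^+$ be a closed half-space in a Cayley plane $V$. The pair $(\varphi,V^+)$ is \emph{admissible} if $V\cap W_0=\partial V^+$ and, in case $d\ge5$, $V^+$ meets $W_0$ orthogonally.
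\end{definition}

Given an admissible pair, take a $\Spin(7)$-frame with $V=\spn(e_1,\dots,e_4)$ and $e_1$ the inward normal of $V^+$. Put $L=\pi_N(W_0)$, which has dimension $d-3$, and let $K$ be its orthogonal complement in $N$. There is a linear function $\mu$ on $N$, with $\mu=0$ if $d\ge5$, such that $W_0=\{x_1=0,\ s\in L\}$ in the coordinates
\[
(x,s)\mapsto\textstyle\sum_ix_ie_i+s+\mu(s)e_1,\qquad x\in\R^4,\ s\in N.
\]
For $\psi$ near $\varphi$ and small $\sigma\in\Hom(\R^4,N)$, the graph of $\sigma$ in these coordinates is Cayley for $\psi$ if and only if
\begin{equation}\label{eq:F}
\cF(\psi,\sigma):=\sigma(e_1)-\Theta\bigl(\psi,\sigma(e_2),\sigma(e_3),\sigma(e_4)\bigr)=0,
\end{equation}
where $\Theta$ is smooth. A plane is Cayley for $G^*\varphi$ exactly when its image under $G$ is Cayley for $\varphi$, and $\mu$ changes the graph only to second order in $\sigma$. Hence
\begin{equation}\label{eq:dF}
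\D\cF_{(\varphi,0)}(B\cdot\varphi,\sigma)=c(\sigma)+c(B).
\end{equation}

We also need a boundary operator $\cH(\psi,\sigma)\in L$. If $d\le4$, put $\cH=\pi_L\cF$. If $d\ge5$, define it by $\inner{\cH(\psi,\sigma),l}=g_\psi(u,l)$ for $l\in L$, where $u$ is the inward $g_\psi$-unit normal of the graph of $\sigma$ over $V^+$. In the latter case $\cH$ vanishes when the graph meets $W_0$ orthogonally. If $\sigma(\partial V^+)\subseteq L$, then
\begin{equation}\label{eq:dH}
\begin{gathered}
\D\cH_{(\varphi,0)}(B\cdot\varphi,\sigma)=\pi_L\sigma(e_1)+b(B),\\
b(B):=\begin{cases}\pi_Lc(B)&\text{if }d\le4,\\ \pi_L(B+B^*)e_1&\text{if }d\ge5.\end{cases}
\end{gathered}
\end{equation}
For $d\le4$ this holds because $\dim L\le1$, so that $\pi_LJ_j\pi_L=0$ for $j=2,3,4$. For $d\ge5$ it holds because the first variation of the metric is $B+B^*$ and the first variation of $u$ has $N$-component $\sigma(e_1)$.

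Let $\xi$ be a covector on $\R^8$. Write $\xi|_V=(\xi_1,\eta)$ with $\eta\in\partial V^+\cong\R^3$, and suppose that $\eta\ne0$. Define
\begin{equation}
q=(\xi_1+J_\eta)^{-1}c(B),\qquad
\cO(B,\xi)=J_\eta\bigl(b(B)-\xi_1\pi_Lq\bigr)+|\eta|^2\pi_Kq .
\end{equation}
The vector $\cO(B,\xi)$ does not depend on the frame, and it is continuous in $(\varphi,V^+,B,\xi)$.

\begin{lemma}\label{lem:model}
Let $h$ be a continuous function on $\R$ of polynomial growth whose Fourier transform is a non-zero multiple of the Dirac measure $\delta_1$ near $1$. Let $v\colon V^+\to N$ be of class $\CC^1$, with $v$ and $\nabla v$ of polynomial growth, and suppose that
\begin{equation}\label{eq:model}
\begin{cases}
c(\nabla v)+h(\xi\cdot x)\,c(B)=0&\text{in }V^+,\\
\pi_Kv=0&\text{on }\partial V^+,\\
\pi_L\partial_1v+h(\xi\cdot x)\,b(B)=0&\text{on }\partial V^+.
\end{cases}
\end{equation}
Then $\cO(B,\xi)=0$.
\end{lemma}

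\begin{proof}
Write $x=(x_1,y)$. Convolve in $y$ with a Schwartz function whose Fourier transform is supported near $\eta$ and is non-zero at $\eta$. After multiplying by a constant, we may then assume that $h(\xi\cdot x)=\E^{\I\xi\cdot x}$, that $v$ takes values in $N\otimes\C$, and that its Fourier transform in $y$ is supported near $\eta$.

The function $v_1=v-\I q\E^{\I\xi\cdot x}$ satisfies $c(\nabla v_1)=0$. So its Fourier transform $\hat v_1(x_1,\zeta)$ satisfies $\partial_1\hat v_1=-\I J_\zeta\hat v_1$. The matrix $\I J_\zeta$ is Hermitian with eigenvalues $\pm|\zeta|$, and polynomial growth rules out the component in the negative eigenspace. Thus
\[
\I J_\zeta\hat v_1=|\zeta|\hat v_1\qquad\text{and}\qquad\partial_1\hat v_1=-|\zeta|\hat v_1 .
\]
The two boundary conditions now say that $\hat v_1(0,\cdot)$ is the Fourier transform of $(l-\I\pi_Kq)\E^{\I\eta\cdot y}$, where $l=(b(B)-\xi_1\pi_Lq)/|\eta|$. Both $l$ and $q$ are real. The imaginary part of $\I J_\eta(l-\I\pi_Kq)=|\eta|(l-\I\pi_Kq)$ is $J_\eta l=-|\eta|\pi_Kq$, which is the claim.
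\end{proof}

\begin{lemma}\label{lem:choice}
For every admissible pair there are $v_0\in\R^8$ and $\xi$ such that $\cO(B,\xi)\ne0$ for $B=v_0\otimes\xi$. The same holds for $B=v_0\otimes\xi-(v_0\otimes\xi)^*$.
\end{lemma}

\begin{proof}
If $d\le4$, take $\xi=e^2$ and a unit vector $v_0\in N$ orthogonal to $L+J_2L$. For both forms of $B$ we get $c(B)=J_2v_0$, $q=v_0$ and $b(B)=0$. So $\cO=v_0$.

If $d\ge5$, choose a unit vector $l\in L$. For the first form take $v_0=e_1$ and $\xi=e^2+l^\flat$. Then $q=0$ and $b(B)=l$, so $\cO=J_2l$. For the second form take $v_0=l$ and $\xi=e^1+e^2$. Then $q=l$ and $b(B)=0$, so $\cO=-J_2l$.
\end{proof}

\subsection{Regularity and Blow-Ups}\label{sub:blowup}

Fix an integer $r\ge1$ and $0<\alpha,\beta<1$. Let $\Psi$ be a $\Spin(7)$-structure near $p\in W_0$ with $\Psi(p)$ close to $\varphi$. Suppose that a $\CC^1$-small graph $\kappa(x)=p+(x,s(x))$ is Cayley with boundary on $W_0$, and that it meets $W_0$ orthogonally if $d\ge5$. Then
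\begin{equation}\label{eq:nonlinear}
\begin{cases}
\cF(\Psi\circ\kappa,\nabla s)=0&\text{for }x_1\ge0,\\
\pi_Ks=0,\quad\cH(\Psi\circ\kappa,\nabla s)=0&\text{for }x_1=0.
\end{cases}
\end{equation}

\begin{lemma}\label{lem:regularity}
Let $(\Psi_m,p_m,s_m)$ solve \eqref{eq:nonlinear} on a fixed half-ball about $0$. Suppose that the $\Psi_m$ are bounded in $\CC^{r,\alpha}$, that the $s_m$ are bounded in $\CC^{1,\beta}$, and that $\Psi_m(p_m)\to\varphi$, $s_m(0)=0$ and $\nabla s_m(0)\to0$. Then, for large $m$, the $s_m$ are bounded in $\CC^{r+1,\alpha}$ on a smaller fixed half-ball.
\end{lemma}

\begin{proof}
Let $0<\gamma<1$, and let $v\in\CC^{1,\gamma}(V^+,N)$ be supported in the unit ball with $\pi_Kv=0$ on $\partial V^+$. By \eqref{eq:laplace}, $\Delta v$ is the divergence of a linear expression in $c(\nabla v)$. Apply the Schauder estimates for the Laplacian with right-hand side in divergence form \cite{ADN59}, with the Dirichlet condition for $\pi_Kv$ and the Neumann condition for $\pi_Lv$. This gives
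\[
\norm v_{\CC^{1,\gamma}}\le C\bigl(\norm{c(\nabla v)}_{\CC^{0,\gamma}}+\norm{\pi_L\partial_1v}_{\CC^{0,\gamma}(\partial V^+)}+\norm v_{\CC^0}\bigr).
\]
By interpolation, the estimate survives changes of the coefficients of the two operators that are small in $\CC^0$ and bounded in $\CC^{0,\gamma}$.

Take $\gamma=\min(\alpha,\beta)$. By \eqref{eq:dF} and \eqref{eq:dH}, the tangential difference quotients of $s_m$ solve such a perturbed problem on a small half-ball. The right-hand sides involve the difference quotients of $\Psi_m\circ\kappa_m$, and so are bounded in $\CC^{0,\gamma}$. After inserting a cut-off function, we see that $\partial_2s_m,\partial_3s_m,\partial_4s_m$ are bounded in $\CC^{1,\gamma}$. So is $\partial_1s_m$, by \eqref{eq:F}.

We can now repeat the argument with $\gamma=\alpha$, and then for the tangential derivatives of $s_m$ of orders $1,\dots,r-1$ in turn. At each stage \eqref{eq:F} supplies the normal derivatives.
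\end{proof}

Let $\lambda_m\to\infty$, and let $U_m$ be maps that are bounded in $\CC^{r,\alpha}$ on balls or half-balls of a fixed radius about points $p_m$. Let $T_m$ be the Taylor polynomial of $U_m$ of degree $r$ at $p_m$, and put
\[
U_m^\sharp(z)=\lambda_m^{r+\alpha}\,(U_m-T_m)(p_m+z/\lambda_m).
\]
These maps are locally bounded in $\CC^{r,\alpha}$ and satisfy $|U_m^\sharp(z)|\le C|z|^{r+\alpha}$. A subsequence therefore converges locally in $\CC^r$. We call the limit $U^\sharp$ the \emph{blow-up} (of order $r+\alpha$), and we pass to such subsequences without comment.

\begin{lemma}\label{lem:blowup}\mbox{}
\begin{enumerate}
\item[(i)] If the $U_m$ are bounded in $\CC^{r+1}$, then $U^\sharp=0$.
\item[(ii)] If $\lambda_m|p_m-p_m'|\to0$, then the blow-ups at $p_m$ and at $p_m'$ agree.
\item[(iii)] If $\Lambda$ is smooth and $U_m(p_m)\to U_0$, then $\Lambda\circ U_m$ has blow-up $\D\Lambda_{U_0}\circ U^\sharp$.
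\item[(iv)] If the maps $\kappa_m$ are bounded in $\CC^{r+1}$, with $\kappa_m(0)=p_m$ and $\D\kappa_m(0)\to\kappa_0$, then $U_m\circ\kappa_m$ has blow-up $U^\sharp\circ\kappa_0$ at $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (i) is Taylor's theorem. For (ii), moving the base point changes $\nabla^rU_m^\sharp$ by $O((\lambda_m|p_m-p_m'|)^\alpha)$, and the lower derivatives vanish at $0$. For (iii), we have
\[
\Lambda(U_m)=\Lambda(T_m)+\D\Lambda_{U_m(p_m)}(U_m-T_m)+O(|z-p_m|^{r+1+\alpha}).
\]
Here $\Lambda(T_m)$ has the same $r$-jet at $p_m$ as $\Lambda(U_m)$, and it has blow-up $0$ by (i). Similarly, in (iv), $T_m\circ\kappa_m$ has the same $r$-jet at $0$ as $U_m\circ\kappa_m$ and has blow-up $0$. The rescaled remainder is $U_m^\sharp\bigl(\lambda_m(\kappa_m(x/\lambda_m)-p_m)\bigr)$, which tends to $U^\sharp(\kappa_0x)$.
\end{proof}

\subsection{Varying the Spin(7)-Structure and the Scaffold}\label{sub:baire}

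We treat all versions of the two theorems together. For $k=\infty$, read $\CC^{k,\alpha}$ as $\CC^\infty$.

\begin{theorem}[Theorems \ref{thm:structure} and \ref{thm:scaffold}]\label{thm:generic}
Let $2\le k\le\infty$ and $0<\alpha<1$. Let $M$ and $W$ be smooth manifolds without boundary, of dimensions $8$ and $d$, where $3\le d\le7$. Let $\cX$ be one of the following spaces of pairs $t=(\Phi_t,\iota_t)$, each consisting of a $\Spin(7)$-structure on $M$ and an embedding $W\to M$:
\begin{enumerate}
\item[(a)] $\iota_t$ is fixed and smooth, and $\Phi_t$ is any structure of class $\CC^{k,\alpha}$;
\item[(b)] as in (a), with $\Phi_t$ inducing a given metric;
\item[(c)] as in (a), with $\Phi_t$ torsion-free;
\item[(d)] $\Phi_t$ is fixed and smooth, and $\iota_t$ is any embedding of class $\CC^{k,\alpha}$.
\end{enumerate}
Then the following holds for generic $t\in\cX$ and all $\beta>0$. If $d\le4$, then $(M,\Phi_t)$ has no Cayley submanifold of class $\CC^{1,\beta}$ with boundary on $\iota_t(W)$. If $d\ge5$, it has no such submanifold that meets $\iota_t(W)$ orthogonally.
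\end{theorem}

\begin{proof}
If $k<\infty$, put $r=k$ in cases (a)--(c) and $r=k-1$ in case (d). If $k=\infty$, then $r\ge1$ may be any integer, and it will be fixed in Step 4.

\medskip\noindent\emph{Step 1: Local perturbations.}
Fix $t_0\in\cX$ and $w_0\in W$. Choose coordinates on $M$ centred at $\iota_{t_0}(w_0)$, and identify a neighbourhood of $w_0$ with a neighbourhood of $0$ in a linear subspace $W_0\subseteq\R^8$. In cases (a)--(c) we arrange that $\iota_t$ is the inclusion, and we put $\Psi_t=\Phi_t$. In case (d) we arrange that $\D\iota_{t_0}(0)$ is the inclusion, and we put
\[
\Psi_t=f_t^*\Phi_t,\qquad f_t(z)=\iota_t(\pi_{W_0}z)+z-\pi_{W_0}z .
\]
For $t$ near $t_0$, the map $f_t$ is a diffeomorphism of a fixed ball $\Omega$ onto its image. In every case, then, the scaffold is $W_0$ and $\Psi_t$ is of class $\CC^{r,\alpha}$ on $\Omega$.

In cases (c) and (d) we can write $\Psi_t=f^*\hat\Phi$, where $\hat\Phi$ is a smooth structure on a smooth manifold and $f$ is a diffeomorphism of class $\CC^{r+1,\alpha}$. This needs an argument only in case (c) with $k<\infty$. There the metric is Ricci-flat. By \cite{DK81}, its harmonic coordinates are of class $\CC^{k+1,\alpha}$ and the metric is real-analytic in them. The parallel form $\Phi_t$ is then smooth in the atlas of harmonic coordinates.

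Fix a cut-off function $\chi$ supported in $\Omega$ and equal to $1$ near $0$. Let $v_0\in\R^8$, let $\xi$ be a covector, let $H$ be a smooth function of $\xi\cdot z$, and define $h$ by $\D H=h\,\xi$. We perturb $t$ as follows.
\begin{itemize}
\item In cases (a) and (b), let $B(z)=v_0\otimes\xi-(v_0\otimes\xi)^*$, with the adjoint taken for the metric of $\Phi_t$ at $z$. Replace $\Phi_t$ by $\exp(\chi hB)^*\Phi_t$ (pointwise pull-back). This does not change the metric.
\item In cases (c) and (d), choose a smooth vector field $v$ on the target of $f$ such that $f^*v$ is uniformly as close to $v_0$ as we wish, and let $B=f^*v\otimes\xi$. Let $f'(z)$ be the image of $f(z)$ under the flow of $v$ for time $\chi(z)H(z)$. In case (c) replace $\Phi_t$ by $f'^*\hat\Phi$ on $\Omega$, which is again torsion-free. In case (d) replace $\iota_t$ by $f'|_{W_0}$, and use $f'$ in place of $f_t$.
\end{itemize}
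If $H$ and $h$ are small in $\CC^{r,\alpha}$, the result lies in $\cX$, and it is close to $t$ in $\CC^{r,\alpha}$ (in $\CC^{r+1,\alpha}$ in case (d)). Where $\chi=1$, the perturbed structure on $\Omega$ is locally of the form
\begin{equation}\label{eq:Lambda}
\Lambda(U,H,h),\qquad\text{with}\quad\Lambda(U,0,0)=\Psi_t,\quad\partial_h\Lambda(U,0,0)=B\cdot\Psi_t .
\end{equation}
Here $\Lambda$ is smooth, and $U$ is a fixed map of class $\CC^{r,\alpha}$, namely $\Phi_t$ or $(f,\D f)$.

\medskip\noindent\emph{Step 2: Tangency.}
A Cayley submanifold as in the theorem can be tangent to the scaffold only if $d=4$, and only at points where the tangent space of the scaffold is Cayley. We show that for generic $t$ such points are isolated.

Consider the $\CC^1$-map $w\mapsto(\Phi_t(\iota_t(w)),\D\iota_t(T_wW))$ into the bundle of pairs of a $\Spin(7)$-form and a $4$-plane. The Cayley pairs form a closed submanifold of codimension $4$. Transversality to it over a compact subset of $W$ is an open condition on $t$.

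It is also a dense condition. At a point where $W_0$ is Cayley, take $V=W_0$, $\xi=e^2$ and $H=\xi\cdot z$, and let $v_0$ run through a basis of $N$. By \eqref{eq:dF}, the first variations of the Cayley equation at this point are the vectors $c(B)$. These are as close as we wish to the vectors $J_2v_0$, so they span $N$. Finitely many such perturbations give a finite-dimensional family that is transverse over the compact set. The parametric transversality theorem applies to this $\CC^1$-family, because $\dim W$ equals the codimension.

So it suffices to exclude Cayley submanifolds that have a boundary point at which they are not tangent to the scaffold.

\medskip\noindent\emph{Step 3: Reduction to closed sets.}
Embed $M$ and $W$ properly in Euclidean spaces. Let $\mathbb B^+\subseteq\R^4$ be the closed unit half-ball, with flat face $\mathbb B^0$. For $n\ge2$, let $Z_n$ be the set of $t$ for which there are maps $\kappa\colon\mathbb B^+\to M$ and $\check\kappa\colon\mathbb B^0\to W$, of $\CC^{1,1/n}$-norm at most $n$, such that:
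\begin{itemize}
\item $\kappa|_{\mathbb B^0}=\iota_t\circ\check\kappa$, and $|\D\kappa(e)|\ge|e|/n$ for all vectors $e$;
\item the image of $\D\kappa$ is everywhere Cayley for $\Phi_t$;
\item $\partial_1\kappa(0)$ has distance at least $1/n$ from the tangent space of $\iota_t(W)$;
\item if $d\ge5$, then $\kappa$ meets $\iota_t(W)$ orthogonally along $\mathbb B^0$.
\end{itemize}
By Step 2, it suffices to prove that each $Z_n$ is nowhere dense.

The jets $(\check\kappa(0),\D\kappa(0))$ lie in a compact set. For a compact set $C$ of jets, define $Z_n(C)$ by requiring in addition that the jet lie in $C$. These sets are closed by the Arzel\`a--Ascoli theorem. A finite union of nowhere dense sets is nowhere dense. So it suffices to find, for each $t_0$ and each jet, a neighbourhood $\cU$ of $t_0$ and a compact neighbourhood $C$ of the jet such that $Z_n(C)$ has no interior point in $\cU$.

If the jet violates one of the conditions at $x=0$ for $t_0$, we can arrange that $Z_n(C)\cap\cU=\emptyset$. Otherwise it defines an admissible pair at the origin of the coordinates of Step 1. Choose $v_0$ and $\xi$ for this pair by Lemma~\ref{lem:choice}. By continuity, we can choose $\cU$, $C$ and the accuracy of $v$ so that the following holds. Whenever $t\in\cU$ and a jet in $C$ define an admissible pair $(\Psi_t(p),V^+)$ at a point $p$, we have $\chi=1$ near $p$ and
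\begin{equation}\label{eq:obstructed}
\cO(B(p),\xi)\ne0 .
\end{equation}

\medskip\noindent\emph{Step 4: Two solutions with almost the same jet.}
Suppose that $t\in\cU$ is an interior point of $Z_n(C)$. If $k=\infty$, fix $r$ so large that $Z_n(C)$ contains all perturbations of $t$ from Step 1 with $H$ and $h$ sufficiently small in $\CC^{r,\alpha}$. Put $\nu=2^{22}$. For $m\ge1$ and $a=(a_{m+1},\dots,a_{2m})\in\{1,\dots,\nu\}^m$, let
\[
H_a=\delta\sum_{j=m+1}^{2m}\frac{a_j\sin(2^j\xi\cdot z)}{2^{j(r+1+\alpha)}},\qquad
h_a=\delta\sum_{j=m+1}^{2m}\frac{a_j\cos(2^j\xi\cdot z)}{2^{j(r+\alpha)}} .
\]
Since $0<\alpha<1$, the norms of these lacunary sums in $\CC^{r+1,\alpha}$ and $\CC^{r,\alpha}$, respectively, are $O(\delta)$ uniformly in $m$ and $a$. Both sums tend to $0$ uniformly as $m\to\infty$. Fix $\delta>0$ so small that all the corresponding perturbations of $t$ lie in $Z_n(C)$.

For each $a$ we obtain a structure $\Psi_a$ on $\Omega$ and, near a point $p_a\in W_0$, a Cayley submanifold of $(\Omega,\Psi_a)$ with boundary on $W_0$. It has a parametrisation $\kappa_a$ with $\kappa_a(0)=p_a$ and uniform bounds as in Step 3.

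Sort the parameters $a$ into cells according to $p_a$, to accuracy $8^{-m}$, and according to $\D\kappa_a(0)$, to accuracy $1/m$. There are $O(8^{7m}m^{32})$ cells and $\nu^m=2^m8^{7m}$ parameters. So for each large $m$ there are $a\ne a'$ in the same cell. Choose $j$ with $a_j\ne a_j'$ and put $\lambda_m=2^j$. Then
\begin{equation}\label{eq:close}
\lambda_m\to\infty,\qquad\lambda_m|p_a-p_{a'}|\le4^m8^{-m}\to0 .
\end{equation}

\medskip\noindent\emph{Step 5: The blow-up.}
Along a subsequence, the two jets have a common limit. It defines an admissible pair $(\varphi,V^+)$, with $\varphi=\Psi_t(p)$, for which \eqref{eq:obstructed} holds. In the coordinates of Section~\ref{sub:linear}, the two submanifolds are graphs $p_a+(x,s_a(x))$ and $p_{a'}+(x,s_{a'}(x))$ over a fixed half-ball. By Lemma~\ref{lem:regularity}, $s_a$ and $s_{a'}$ are bounded in $\CC^{r+1,\alpha}$ on a smaller one. Let $s^\sharp$ and $s'^\sharp$ be their blow-ups of order $r+1+\alpha$ at $0$. Their gradients are the blow-ups of order $r+\alpha$ of $\nabla s_a$ and $\nabla s_{a'}$.

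Let $\Psi^\sharp$ and $\Psi'^\sharp$ be the blow-ups of $\Psi_a$ and $\Psi_{a'}$ at $p_a$. By \eqref{eq:close} and Lemma~\ref{lem:blowup}(ii), $\Psi'^\sharp$ is also the blow-up of $\Psi_{a'}$ at $p_{a'}$. Applying parts (iii) and (iv) of that lemma to \eqref{eq:nonlinear} gives
\[
\begin{cases}
\D\cF_{(\varphi,0)}(\Psi^\sharp(x,0),\nabla s^\sharp)=0&\text{in }V^+,\\
\pi_Ks^\sharp=0,\quad\D\cH_{(\varphi,0)}(\Psi^\sharp(x,0),\nabla s^\sharp)=0&\text{on }\partial V^+,
\end{cases}
\]
and the same equations for $(\Psi'^\sharp,s'^\sharp)$.

Next apply parts (i) and (iii) to \eqref{eq:Lambda}. The contributions of $U$ to $\Psi^\sharp$ and $\Psi'^\sharp$ are equal, and $H_a$ and $H_{a'}$ contribute nothing. Hence
\[
\Psi^\sharp-\Psi'^\sharp=h^\sharp(\xi\cdot z)\,B(p)\cdot\varphi,
\]
where $h^\sharp(\xi\cdot z)$ is the blow-up of $h_a-h_{a'}$. As functions of $\tau=\xi\cdot z$, the rescalings of $h_a-h_{a'}$ differ by polynomials from finite sums
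\[
\sum_{i\in\mathbb Z}\varepsilon_i\,2^{-i(r+\alpha)}\cos(2^i\tau+\vartheta_i),\qquad\text{with }\delta\le|\varepsilon_0|\le\nu\delta .
\]
On the interval $(\frac12,2)$ their Fourier transforms are therefore $\pi\varepsilon_0\E^{\I\vartheta_0}\delta_1$. The rescalings converge to $h^\sharp$ as tempered distributions, so $h^\sharp$ satisfies the hypothesis of Lemma~\ref{lem:model}.

By \eqref{eq:dF} and \eqref{eq:dH}, the difference $s^\sharp-s'^\sharp$ solves \eqref{eq:model} with $h=h^\sharp$ and $B=B(p)$. Lemma~\ref{lem:model} gives $\cO(B(p),\xi)=0$, which contradicts \eqref{eq:obstructed}.
\end{proof}

\section{Five-Dimensional Scaffolds}\label{sec:five}

In this section all objects are smooth and, unless stated otherwise, $\dim W=5$. In Section~\ref{sub:psc} we define pseudoconvexity and state a perturbation result. We prove it in Sections \ref{sub:map} and \ref{sub:estimates}, and we deduce Theorems \ref{thm:local} and \ref{thm:compact} from it in Section~\ref{sub:existence}.

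\subsection{Strictly Pseudoconvex Boundaries}\label{sub:psc}

Let $\theta=\ast_W(\Phi|_W)$. The kernel of $\theta$ is the unique Cayley plane in $TW$. The sign of $\theta$ depends on a local orientation of $W$, but $\theta\wedge\D\theta$ does not.

Let $X$ be a Cayley submanifold with boundary on $W$. It is tangent to $W$ exactly where $\theta|_{\partial X}=0$. Let $N$ be its normal bundle. Away from points of tangency, the projection of $TW$ is a subbundle $L\subseteq N|_{\partial X}$ of rank $2$. Let $D_0\colon\Gamma(N)\to\Gamma(E)$ be the linearisation of the Cayley equation at $X$. This is the operator of Dirac type in \cite[Theorem 3.1]{Ohs14}. Its symbol is the map $c\colon\Hom(TX,N)\to E$, where $E$ is identified locally with $N$ by $s\mapsto e_1\times s$.

\begin{definition}\label{def:psc}
The boundary of $X$ is \emph{strictly pseudoconvex} at $p$ if $(\theta\wedge\D\theta)|_{\partial X}$ is a positive multiple of $(u\interior\Phi)|_{\partial X}$ at $p$. If $X$ is compact and nowhere tangent to $W$, it is \emph{unobstructed} if
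\[
\{D_0s:s\in\Gamma(N),\ s|_{\partial X}\in\Gamma(L)\}
\]
is dense in $L^2(E)$.
\end{definition}

\begin{lemma}\label{lem:levi}
Near a boundary point at which $X$ is not tangent to $W$, there is a $\Spin(7)$-frame along $\partial X$ with $e_1=u$, $T\partial X=\spn(e_2,e_3,e_4)$ and $L=\spn(e_5,e_6)$. In such a frame $J_2L=L$, and $\partial X$ is strictly pseudoconvex if and only if
\[
[e_3,e_4]\equiv-\ell e_2\pmod{e_3,e_4}\qquad\text{with }\ell>0 .
\]
\end{lemma}

\begin{proof}
Take an orthonormal frame $(e_5,e_6)$ of $L$. The map $v\mapsto J_ve_5$ is an isometry from $T\partial X$ onto the orthogonal complement of $e_5$ in $N$. So we can choose $e_2$ with $J_2e_5=-e_6$ and complete the frame.

Now $TW$ is spanned by $e_2,e_3,e_4$ and two vectors $w_i=e_i+\mu_ie_1$, $i=5,6$. By \eqref{eq:Phi},
\[
\Phi(e_3,e_4,w_5,w_6)=-1,\qquad\Phi(e_2,e_4,w_5,w_6)=\Phi(e_2,e_3,w_5,w_6)=0 .
\]
Hence $\theta|_{\partial X}$ is a non-zero multiple of $e^2$. Finally, $e^2\wedge\D e^2=\ell\,e^{234}$ and $u\interior\Phi=e^{234}$ on $\partial X$.
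\end{proof}

Suppose now that $X$ is compact, connected and nowhere tangent to $W$. Choose an auxiliary metric for which $W$ is totally geodesic near $\partial X$ and orthogonal to $X$. As in \cite[Section 4.2]{Ohs14}, its exponential map embeds a neighbourhood of the zero section of $N$ into $M$ and maps $L$ into $W$. We use this to regard the graphs of small sections of $N$ as submanifolds of $M$.

\begin{proposition}\label{prop:perturb}
Let $A\ge0$ be a smooth function on $\partial X$ such that $\partial X$ is strictly pseudoconvex at every zero of $A$. If $A\equiv0$, suppose also that $X$ is unobstructed.

Then for every $\Spin(7)$-structure $\Psi$ that is sufficiently $\CC^\infty$-close to $\Phi$ near $X$, there is $s\in\Gamma(N)$ whose graph is Cayley for $\Psi$ and which takes values in $L$ at the zeros of $A$. Moreover, $s\to0$ in $\CC^\infty$ as $\Psi\to\Phi$.
\end{proposition}

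\subsection{The Deformation Map}\label{sub:map}

We choose the deformation map so that its linearisation is of Dirac type at every small section, and not only at solutions.

Fix a collar $[0,1)\times\partial X$ with coordinate $t$, and extend $t$ to a function that is positive in the interior of $X$. In the collar, identify $N$ with $E$ by $s\mapsto c(\D t\otimes s)$. Fix reference metrics and connections on $X$, $N$ and $E$ that are products in the collar, respect this identification, and make $L$ parallel. Let $K$ be the orthogonal complement of $L$. Extend $A$ to a non-negative function supported in the collar.

The right inverses of $c$ form an affine space at each point. So there is a right inverse $\rho\colon E\to\Hom(TX,N)$ with $\rho(e)=\D t\otimes e$ in the collar. For $\Psi$ near $\Phi$, small $z\in N_x$ and small $\sigma\in\Hom(T_xX,N_x)$, let $F(\Psi,z,\sigma)\in E_x$ be the unique small element for which the graph of $\sigma-\rho F$ over the horizontal space at $z$ is Cayley for $\Psi$. Put
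\[
F_\Psi(s)=F(\Psi,s,\nabla s).
\]
The graph of $s$ is Cayley for $\Psi$ if and only if $F_\Psi(s)=0$. Let $D$ be the linearisation of $F_\Psi$ at $s$. For $\Psi=\Phi$ and $s=0$ it is $D_0$.

We have $F(\Psi,z,\sigma+\rho e)=F(\Psi,z,\sigma)+e$, which has two consequences. First, in the collar, $D$ is the sum of $\nabla_t$ and a first-order operator along the slices $\{t=\mathrm{const}\}$. Hence its formal adjoint $D^*$ satisfies
\begin{equation}\label{eq:green}
\inner{v,D^*w}=\inner{Dv,w}+\inner{v,w}_\partial,
\end{equation}
where the brackets denote the $L^2$-products on $X$ and on $\partial X$.

Second, $\partial_\sigma F$ is surjective, and its kernel is the tangent space to the set of Cayley planes at $\sigma-\rho F$. So the symbol of $D$ is the map $c$ of this Cayley plane, up to linear isomorphisms of $T_xX$, $N_x$ and $E_x$. Transporting the metrics by these isomorphisms, we obtain metrics for which $D$ is of Dirac type. We call them the \emph{adapted} metrics. They depend smoothly on $\Psi$ and on the $1$-jet of $s$.

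Near a boundary point we can therefore write
\begin{equation}\label{eq:normal}
D=T+J_2Z_2+J_3Z_3+J_4Z_4+(\text{order }0).
\end{equation}
Here $T,Z_2,Z_3,Z_4$ is a frame of $TX$ with $Tt=1$ and $Z_jt=0$. The $J_j$ are anticommuting complex structures, orthogonal for the adapted metric, with $J_2J_3=J_4$. After rotating the $Z_j$ we may assume that $J_2L=L$. Define $\ell$ by
\[
[Z_3,Z_4]\equiv-\ell Z_2\pmod{Z_3,Z_4}.
\]
By Lemma~\ref{lem:levi} and continuity, $\ell$ has a positive lower bound near the zeros of $A$, uniformly for $(\Psi,s)$ near $(\Phi,0)$.

\subsection{Estimates for the Linearised Problem}\label{sub:estimates}

Write $\norm\cdot_k$ for the Sobolev norms on $X$, with $\norm\cdot=\norm\cdot_0$, and $\norm\cdot_\partial$ for the $L^2$-norm on $\partial X$. On the space $\cB=\{w\in\Gamma(E):w|_{\partial X}\in\Gamma(K)\}$ consider the symmetric form
\[
Q(w,w')=\inner{D^*w,D^*w'}+\inner{Aw,w'}_\partial,\qquad Q(w)=Q(w,w),
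\]
and the fixed norm given by
\[
\norm w_*^2=\norm{t^{1/2}\nabla w}^2+\norm w^2+\norm w_\partial^2 .
\]
Sets that are bounded for $\norm\cdot_*$ are precompact in $L^2$. Away from the boundary this is Rellich's theorem. Near the boundary, the inequality $|w(t)-w(t')|^2\le|\log(t/t')|\int\tau|\nabla_\tau w|^2\,\D\tau$ shows that the integral of $|w|^2$ over $\{t<\varepsilon\}$ is $O(\varepsilon|\log\varepsilon|)\norm w_*^2$. In particular, for every $\varepsilon>0$,
\begin{equation}\label{eq:ehrling}
\norm w\le\varepsilon\norm w_*+C_\varepsilon\norm w_{-1}.
\end{equation}

\begin{lemma}\label{lem:basic}
There is a constant $C$ such that $\norm w_*^2\le C\,Q(w)$ for all $w\in\cB$ and all $(\Psi,s)$ in a neighbourhood of $(\Phi,0)$.
\end{lemma}

\begin{proof}
We first prove the weaker estimate
\begin{equation}\label{eq:weak}
\norm w_*^2\le C\bigl(Q(w)+\norm w^2\bigr).
\end{equation}
Changing the metrics multiplies $w$ and $D^*w$ by bundle automorphisms, and the boundary condition remains $w\perp L$. So we may use the adapted metrics to prove \eqref{eq:weak}.

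We begin with the term $\norm w_\partial$. Commutators of $D^*$ with cut-off functions are bounded on $L^2$, so we may localise. Where $A>0$ there is nothing to prove. Suppose then that $w$ is supported in a chart in which \eqref{eq:normal} holds and $\ell$ has a positive lower bound.

Identify $L^\perp$ with $\C$ by means of $J_2$ and a unit section, and write $w=w_1+J_3w_2$ with complex functions $w_1,w_2$. The boundary condition is $w_2|_{\partial X}=0$. Put $P_1=T-\I Z_2$ and $P_2=Z_3-\I Z_4$. Up to a non-zero factor and terms of order $0$, $D^*w$ equals
\[
(T-J_2Z_2-J_3Z_3-J_4Z_4)w=(P_1w_1+\bar P_2w_2)+J_3(\bar P_1w_2-P_2w_1).
\]
The cross terms in the squared $L^2$-norm of this expression are
\[
2\re\int\bigl(P_1w_1\cdot P_2\bar w_2-P_2w_1\cdot P_1\bar w_2\bigr).
\]
Since $w_2$ vanishes on the boundary, we can move both derivatives onto $w_1$. The second-order terms combine to $[P_1,P_2]w_1$. Moving the remaining derivative back shows that the cross terms are $O(\norm{w_1}\,\norm{w_2}_1)$. Integration by parts also gives
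\[
\norm{w_2}_1^2\le C\bigl(\norm{\bar P_1w_2}^2+\norm{\bar P_2w_2}^2+\norm{w_2}^2\bigr).
\]
Therefore
\begin{equation}\label{eq:P}
\norm{P_1w_1}^2+\norm{P_2w_1}^2\le C\bigl(\norm{D^*w}^2+\norm w^2\bigr).
\end{equation}

Next, $P_2$ is tangent to the slices, and $[P_2,\bar P_2]=2\I[Z_3,Z_4]\equiv2\ell(P_1-T)$ modulo $P_2$ and $\bar P_2$. Write $O$ for terms bounded by a multiple of $(\norm{P_1w_1}+\norm{P_2w_1}+\norm{\bar P_2w_1}+\norm{w_1})\norm{w_1}$. Integrating by parts, we get
\begin{align*}
\norm{P_2w_1}^2-\norm{\bar P_2w_1}^2&=\re\int[P_2,\bar P_2]w_1\cdot\bar w_1+O\\
&=-\int\ell\,T|w_1|^2+O=\int_{\partial X}\ell\,|w_1|^2+O .
\end{align*}
The term $\norm{\bar P_2w_1}\norm{w_1}$ in $O$ can be absorbed, because $\norm{\bar P_2w_1}^2$ appears with the favourable sign. With \eqref{eq:P}, this bounds $\norm w_\partial^2$ by the right-hand side of \eqref{eq:weak}.

For the weighted term, we use that $DD^*-\nabla^*\nabla$ has order $1$ and that $tw$ vanishes on $\partial X$. This gives
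\begin{align*}
\inner{D^*w,D^*(tw)}&=\inner{\nabla w,\nabla(tw)}+O\bigl((\norm{t^{1/2}\nabla w}+\norm w)\norm w\bigr),\\
\inner{\nabla w,\nabla(tw)}&=\norm{t^{1/2}\nabla w}^2+\tfrac12\inner{\D t,\D|w|^2}\\
&=\norm{t^{1/2}\nabla w}^2+O\bigl(\norm w_\partial^2+\norm w^2\bigr).
\end{align*}
The left-hand side of the first line is $O(\norm{D^*w}^2+\norm w^2)$. This proves \eqref{eq:weak}.

We return to the reference metrics. If the lemma fails, there are $(\Psi_n,s_n)\to(\Phi,0)$, with operators $D_n$ and forms $Q_n$, and $w_n\in\cB$ with $\norm{w_n}=1$ and $Q_n(w_n)\to0$. By \eqref{eq:weak}, a subsequence converges in $L^2$ to some $w\ne0$. Let $v=v'+Ay$, where $v',y\in\Gamma(N)$ and $v'|_{\partial X}\in\Gamma(L)$. By \eqref{eq:green},
\[
\inner{D_0v,w}=\lim\inner{D_nv,w_n}=\lim\bigl(\inner{v,D_n^*w_n}-\inner{y,Aw_n}_\partial\bigr)=0 .
\]
If $A\equiv0$, this contradicts unobstructedness. Otherwise, enlarge $X$ slightly across a boundary point with $A>0$, extend $D_0$ as an operator of Dirac type, and extend $w$ by zero. Then $D_0^*w=0$ weakly in the interior of the enlarged manifold. So $w$ is smooth there and vanishes on an open set. Since $D_0D_0^*$ has scalar principal symbol, the unique continuation theorem \cite{Aro57} gives $w=0$, again a contradiction.
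\end{proof}

We use the following case of the regularity theorem of Kohn and Nirenberg \cite[Theorem 2]{KN65}. \emph{Let $Q$ be a symmetric form with smooth coefficients, involving derivatives of order at most $1$, on the smooth sections of a vector bundle over a compact manifold whose boundary values lie in a given subbundle. Suppose that its symbol is positive definite, that $Q(w)\ge c\norm w^2$ with $c>0$, and that $Q$-bounded sets are precompact in $L^2$. Then for every smooth $f$ there is a unique smooth $w$ in this space with $Q(w,w')=\inner{f,w'}$ for all $w'$ in the space.}

Our form is of this type, since the divergence theorem turns its boundary term into a first-order interior term. The remaining hypotheses follow from Lemma~\ref{lem:basic}. By \eqref{eq:green}, for each $f\in\Gamma(E)$ we thus get a unique $w\in\cB$ such that $v=D^*w$ satisfies
\begin{equation}\label{eq:bvp}
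Dv=f\quad\text{in }X,\qquad\pi_Kv+Aw=0\quad\text{on }\partial X .
\end{equation}

\begin{lemma}\label{lem:tame}
Let $|D|_k$ be the $\CC^k$-norm of the coefficients of $D$. On a fixed neighbourhood of $(\Phi,0)$, the solution of \eqref{eq:bvp} satisfies, for every $k\ge0$,
\[
\norm w_k+\norm v_k\le C_k\,\cE_k,\qquad\text{where}\quad\cE_k=\norm f_k+(1+|D|_{k+2})\norm f .
\]
\end{lemma}

\begin{proof}
The case $k=0$ follows from Lemma~\ref{lem:basic} and $Q(w)=\inner{f,w}$. Let $k\ge1$. We write $\lesssim$ for inequalities up to a constant depending on $k$, and we may assume that $|D|_2$ is bounded.

Fix finitely many vector fields tangent to $\partial X$ that span $TX$ in the interior and whose span contains the tangent spaces of the slices in the collar. Let $R$ run through the products of at most $k$ covariant derivatives along them. Then $Rw\in\cB$, and $\pi_KRv=-R(Aw)$ on $\partial X$. The commutators $[D,R]$ and $[D^*,R]$ have order at most $k$. Interpolation gives $|D|_j\norm y_{k+1-j}\lesssim\norm y_k+|D|_{k+1}\norm y$ for $1\le j\le k+1$, and likewise for $D^*$. Hence
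\[
\norm{[D,R]v}\lesssim\norm v_k+\cE_k,\qquad\norm{[D^*,R]w}\lesssim\norm w_k+\cE_k .
\]
In the collar, the equations $Dv=f$ and $D^*w=v$ express $\nabla_tv$ and $\nabla_tw$ through derivatives along the slices. Induction on the number of $t$-derivatives and the same interpolation give
\begin{equation}\label{eq:nonchar}
\norm v_k\lesssim\sum_R\norm{Rv}+\cE_k,\qquad\norm w_k\lesssim\sum_R\norm{Rw}+\norm v_{k-1}+\cE_k .
\end{equation}

Put $q=\sum_RQ(Rw)^{1/2}$. From $D^*Rw=Rv+[D^*,R]w$ and \eqref{eq:green} we obtain
\[
Q(Rw)=\inner{Rf+[D,R]v,Rw}+\inner{[D^*,R]w,D^*Rw}-\inner{[R,A]w,Rw}_\partial .
\]
The operator $[R,A]$ has order at most $k-1$, so $\norm{[R,A]w}_\partial\lesssim\norm w_k$ by the trace theorem. Also $\norm{Rw}_\partial\lesssim q$ by Lemma~\ref{lem:basic}. Thus
\[
q^2\lesssim(\norm v_k+\cE_k)\norm w_k+(\norm w_k+\cE_k)\,q .
\]
The first inequality in \eqref{eq:nonchar} gives $\norm v_k\lesssim q+\norm w_k+\cE_k$. Together these yield
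\[
q+\norm v_k\lesssim\norm w_k+\cE_k .
\]
On the other hand, \eqref{eq:ehrling}, Lemma~\ref{lem:basic} and the second inequality in \eqref{eq:nonchar} give
\[
\norm w_k\lesssim\varepsilon q+C_\varepsilon\norm w_{k-1}+\norm v_{k-1}+\cE_k .
\]
Taking $\varepsilon$ small, we get $\norm w_k+\norm v_k\lesssim\norm w_{k-1}+\norm v_{k-1}+\cE_k$. The lemma follows by induction on $k$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:perturb}]
We use two results of Hamilton \cite[Theorems II.3.1.1 and III.1.1.3]{Ham82}. \emph{If a smooth tame family of linear maps is invertible, and the family of inverses is continuous and satisfies tame estimates, then the family of inverses is smooth tame. A smooth tame map between tame Fr\'echet spaces whose derivative has a smooth tame family of right inverses has a smooth tame local right inverse near each point.}

On a compact neighbourhood of $X$ with smooth boundary, write $\Psi=(1+G)^*\Phi$, where $G$ is a field of endomorphisms. Every structure near $\Phi$ is of this form with $G$ small. The spaces $\cB$ and $\Gamma_L=\{s'\in\Gamma(N):s'|_{\partial X}\in\Gamma(L)\}$ are tame, being tame direct summands of $\Gamma(E)$ and $\Gamma(N)$.

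Consider the smooth tame family of linear maps, parametrised by $(G,s)$,
\[
\cB\to\Gamma(E)\oplus\Gamma(K),\qquad w\mapsto\bigl(DD^*w,\ (\pi_KD^*w+Aw)|_{\partial X}\bigr).
\]
A boundary datum $y\in\Gamma(K)$ is attained by the section $-ty$, cut off in the collar. So \eqref{eq:bvp} and Lemma~\ref{lem:tame} show that these maps are invertible, with tame estimates for the inverses. Continuity of the inverses follows from these estimates and the resolvent identity. Hence the solution $(w,v)$ of \eqref{eq:bvp} is a smooth tame function of $(G,s,f)$.

Now consider the smooth tame map
\[
(s',y,G)\mapsto\bigl(F_\Psi(s'+Ay),\,G\bigr),\qquad s'\in\Gamma_L,\quad y\in\Gamma(N).
\]
Its derivative in $(s',y)$ is $(v',y')\mapsto D(v'+Ay')$. Given $f$, solve \eqref{eq:bvp} and put $v'=v+Aw$ and $y'=-\chi w$, where $\chi$ is supported in the collar and equals $1$ on the support of $A$. Then $v'\in\Gamma_L$ and $D(v'+Ay')=f$. The full derivative is triangular, so it too has a smooth tame family of right inverses.

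By Hamilton's theorem, $(0,G)$ has a preimage $(s',y,G)$ for all small $G$, and this preimage tends to $0$ with $G$. The section $s=s'+Ay$ has the required properties.
\end{proof}

\subsection{Existence of Cayley Submanifolds with Boundary}\label{sub:existence}

\begin{proof}[Proof of Theorem \ref{thm:compact}]
Strict pseudoconvexity implies that $X$ is nowhere tangent to $W$. Choose a diffeomorphism $f$ of $M$, $\CC^\infty$-close to the identity, that maps a neighbourhood of $\partial X$ in $W$ into $W'$. Apply Proposition~\ref{prop:perturb} with $A\equiv0$ to $f^*\Psi$, and take the image of the resulting graph under $f$.
\end{proof}

\begin{theorem}\label{thm:lewy}
Let $\dim W=5$, and let $\theta\wedge\D\theta\ne0$ at $p\in W$.

Then every neighbourhood of $p$ contains a Cayley submanifold with strictly pseudoconvex boundary on $W$. In particular, it is not tangent to $W$.
\end{theorem}

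\begin{proof}
Choose a $3$-dimensional submanifold $Y\subseteq W$ through $p$ with $(\theta\wedge\D\theta)|_Y\ne0$ at $p$. Since $\theta|_Y\ne0$, the Cayley plane containing $T_pY$ does not lie in $T_pW$. So there are coordinates $(x,s)\in\R^4\times\R^4$ centred at $p$ in which this plane is $\R^4\times\{0\}$, and
\[
W=\{x_1=0,\ s\in L\},\qquad Y=\{x_1=0,\ s=0\}
\]
for a $2$-plane $L\subseteq\R^4$.

As in \eqref{eq:F}, the Cayley equation for a graph has the form
\[
\partial_1s=\Theta(x,s,\partial_2s,\partial_3s,\partial_4s).
\]
It has a formal power series solution at $0$ that vanishes for $x_1=0$. By Borel's lemma, there is a smooth function $s_0$ that vanishes for $x_1=0$ and solves the equation to infinite order at $0$. Replace the coordinate $s$ by $s-s_0(x)$. Then, for small $x$, the plane spanned by $\partial_1+e(x),\partial_2,\partial_3,\partial_4$ is Cayley at $(x,0)$, where $e(x)$ is a vertical vector that vanishes to infinite order at $x=0$. So $\{s=0\}$ is Cayley near $p$ for the structure
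\[
\tilde\Phi=\bigl(1+e(x)\otimes\D x_1\bigr)^*\Phi,
\]
which agrees with $\Phi$ to infinite order at $p$.

The two halves $\{\pm x_1\ge0,\ s=0\}$ have opposite inward normals. So one of them, say the half $x_1\ge0$, has strictly pseudoconvex boundary at $p$ for $\tilde\Phi$. Let $X$ be a small compact, connected domain with smooth boundary in this half, such that $\partial X$ contains a neighbourhood of $p$ in $Y$. Give it the scaffold $\partial X\times L$, which agrees with $W$ near $p$, and the product tubular neighbourhood. Choose $A\ge0$ on $\partial X$ whose zero set is a small neighbourhood of $p$.

Let $\chi$ be a compactly supported function on $\R^4$ equal to $1$ on the unit ball, and put
\[
\Psi_\varepsilon=\bigl(1+(1-\chi(x/\varepsilon))\,e(x)\otimes\D x_1\bigr)^*\Phi .
\]
Since $e$ vanishes to infinite order at $0$, we have $\Psi_\varepsilon\to\tilde\Phi$ in $\CC^\infty$ as $\varepsilon\to0$. For small $\varepsilon$, Proposition~\ref{prop:perturb} gives a small section over $X$ whose graph is Cayley for $\Psi_\varepsilon$ and which takes values in $L$ on the zero set of $A$. Now $\Psi_\varepsilon=\Phi$ for $|x|<\varepsilon$. So the part of the graph over $\{|x|<\varepsilon,\ x_1\ge0\}$ is Cayley for $\Phi$ and has boundary on $W$. This boundary is strictly pseudoconvex by continuity.
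\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
After passing to a submanifold of the given open set, we may assume that this set is all of $W$ and that $\dim W=5$. If $\theta\wedge\D\theta$ is non-zero at some point, apply Theorem~\ref{thm:lewy}. Otherwise $\ker\theta$ is integrable by the Frobenius theorem. Its leaves are Cayley submanifolds contained in $W$, and we can take a closed ball in a leaf.
\end{proof}

\section{Examples}\label{sec:examples}

In this section we give an example for Theorem~\ref{thm:compact} and then comment on an existence statement in \cite{Ohs14}. Let $\R^8=\R^4\times N$ carry the constant form \eqref{eq:Phi}, and let $X$ be the closed unit ball in $\R^4\times\{0\}$.

\subsection{Cayley Balls}

Let $L=\spn(e_5,e_6)$ and $W=S^3\times L$. This is one of the product examples of \cite[Section 5.2]{Ohs14}, and $X$ meets $W$ orthogonally.

\begin{lemma}\label{lem:ball}
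The boundary of $X$ is strictly pseudoconvex, and $X$ is unobstructed.
\end{lemma}

\begin{proof}
By \eqref{eq:Phi}, $\Phi|_W=\omega\wedge e^{56}$, where $\omega=e^{12}-e^{34}$. Since $\omega$ is anti-self-dual on $\R^4$, we get $\theta=\pm\,x\interior\omega$. On $S^3$, where $u=-x$, it follows that
\[
\theta\wedge\D\theta=x\interior(\omega\wedge\omega)=2\,u\interior e^{1234}.
\]
So the boundary is strictly pseudoconvex.

We have $D_0s=c(\nabla s)$. It suffices to solve $D_0s=f$ with $s|_{S^3}$ in $L$ for every polynomial $f$. Let $\bar D_0=\partial_1-J_2\partial_2-J_3\partial_3-J_4\partial_4$ and $K=J_3L$. The Dirichlet problem on the ball with polynomial data has a polynomial solution. So there is a $K$-valued polynomial $s_K$ that vanishes on $S^3$ and satisfies $\Delta s_K=\pi_K\bar D_0f$. By \eqref{eq:laplace}, $f'=f-D_0s_K$ satisfies $\pi_K\bar D_0f'=0$.

Identify $L$ with $\C$ by means of $J_2$, and write $f'=f_1+J_3f_2$. Put $\bar\partial_1=\partial_1+\I\partial_2$ and $\bar\partial_2=\partial_3-\I\partial_4$. Then $\pi_K\bar D_0f'=0$ reads $\bar\partial_1f_2=\bar\partial_2f_1$. By the $\bar\partial$-Poincar\'e lemma for polynomials, there is an $L$-valued polynomial $s_L$ with $\bar\partial_1s_L=f_1$ and $\bar\partial_2s_L=f_2$. This says that $D_0s_L=f'$, so $s=s_K+s_L$ is the required solution.
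\end{proof}

\begin{corollary}
Let $M$ carry any smooth $\Spin(7)$-structure, and let $5\le d\le7$. Then there is a non-empty $\CC^\infty$-open set of embeddings $S^3\times\R^{d-3}\to M$ whose images contain the boundary of a compact Cayley ball.
\end{corollary}

\begin{proof}
In suitable coordinates about a point of $M$, the rescalings of $\Phi$ converge to \eqref{eq:Phi} in $\CC^\infty$ on compact sets. Rescaling does not affect the Cayley condition. Take the product of $S^3$ with the open unit ball in a $(d-3)$-dimensional subspace of $N$ containing $L$. This contains a neighbourhood of $\partial X$ in $W$. By Lemma~\ref{lem:ball} and Theorem~\ref{thm:compact}, at a sufficiently small scale every nearby embedding bounds a Cayley ball.
\end{proof}

So the orthogonality hypothesis in Theorem~\ref{thm:scaffold} is necessary for $d\ge5$ even if one considers only compact Cayley submanifolds.

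\subsection{Remark about Nearby Scaffolds}

The corollary in \cite[Section 4.7]{Ohs14} asserts the following. If the linearisation of the second-order problem at a compact Cayley submanifold has trivial kernel, then every nearby scaffold bounds a nearby Cayley submanifold that meets it orthogonally. The hypothesis holds for the ball $X$ with scaffold $\partial X$, by \cite[Section 4.3]{Ohs14}. The conclusion contradicts Theorem~\ref{thm:scaffold}.

The implicit function theorem used there does produce solutions of the second-order problem, but these need not satisfy the first-order Cayley equation. The finiteness theorems of \cite{Ohs14} use only the opposite implication and are not affected. Theorem~\ref{thm:compact} provides a persistence statement that does hold, for $5$-dimensional scaffolds and without orthogonality.

\end{document}
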